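\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OSbar}{\overline{\mathcal{O}}_S}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Log}{\operatorname{Log}}

\title[Counting Integral Points of Bounded Degree]{Counting Integral Points of Bounded Degree on Curves and in Dynamical Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
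\begin{document}

\begin{abstract}
Let $D$ be a non-empty effective divisor on a curve of any genus over a number field $K$. We show that a set of $(D,S)$-integral points of degree $d$ is either finite or makes up a proportion $O((\log B)^{|S|-1}/B^{d[K:\QQ]})$ of the points of degree $d$ and height at most $B$. This bound is best possible. We also give a criterion for finiteness, and an asymptotic formula for the number of integral points. The formula holds whenever that number is not bounded by a power of $\log B$, and in all cases on $\PP^1$. As an application, we find the exact rate of decay of the average number of integral points in a dynamical orbit.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is a number field of degree $\kappa$, and $S$ is a finite set of its places that includes every infinite place. We put $\sigma=|S|-1$, and $C$ denotes a smooth, projective, geometrically integral curve of genus $g$ over $K$. Siegel's theorem determines which affine parts of $C$ can have infinitely many integral points over a number field. Levin \cite{Lev} extended it to points of bounded degree:

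\begin{thm}[Levin]
Let $D$ be a non-empty effective divisor on $C$. There is an infinite set of $(D,S)$-integral points of degree at most $d$ over $K$, after some enlargement of $K$ and $S$, if and only if some non-constant map $C\to\PP^1$ over $\Kbar$ of degree at most $d$ sends $D$ into $\{0,\infty\}$.
\end{thm}

Gunther and Hindes asked whether the integral points of degree $d$ on a curve, when infinite in number, have density zero among all points of degree $d$. They settled one case with a sieve \cite[Theorem 1.4]{GH}:

\begin{thm}[Gunther--Hindes]\label{GHthm}
For $D$ non-empty, a set of $(D,S)$-integral points on $\PP^1$ has density zero among the points of degree at most $d$ over $\QQ$, ordered by height.
\end{thm}

Our first theorem answers their question for every curve and every base field, with the optimal rate. Fix a non-constant $K$-morphism $\psi$ from $C$ to a projective space, and put $H(P)=H(\psi(P))^{1/\deg\psi^*\OO(1)}$, using the absolute multiplicative Weil height on the right. On $\PP^1$ we take $\psi$ to be the identity. Let
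\[C(d,B)=\{P\in C(\Kbar)\mid [K(P):K]=d,\ H(P)\le B\}.\]

\begin{thm}\label{density}
Let $D$ be a non-empty effective divisor on $C$, defined over any finite extension of $K$, and let $\mathcal R\subset C(\Kbar)$ be a set of $(D,S)$-integral points. If $\mathcal R$ has infinitely many points of degree $d$ over $K$, then as $B\to\infty$,
\[\frac{\#(\mathcal R\cap C(d,B))}{\#C(d,B)}\ll\frac{(\log B)^{\sigma}}{B^{\kappa d}}.\]
Hence $\mathcal R$ has density zero among the points of degree $d$, or of degree at most $d$, whenever $C$ has infinitely many such points.
\end{thm}

\begin{rmk}
By the counts of Barroero \cite{Bar} and Masser--Vaaler \cite{MV}, the $S$-integers in $\PP^1$ attain this bound. So neither exponent can be improved.
\end{rmk}

For a given $D$ one can ask for the true rate of growth. Fix non-constant $f_1,\dots,f_t\in K(C)$, for instance the coordinates of an affine embedding. Let $D$ be the reduced divisor of their poles, $n=\deg D$, and $U=C\setminus D$. Write $\OSbar$ for the integral closure in $\Kbar$ of the ring $\OO_S$ of $S$-integers, and set
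\begin{equation}\label{model}
\II=\{P\in U(\Kbar)\mid f_1(P),\dots,f_t(P)\in\OSbar\},\qquad N_d(B)=\#(\II\cap C(d,B)).
\end{equation}

Two invariants control $N_d(B)$. Let $A=H^0(D,\OO_D)$, the product of the residue fields of $D$. For a $K$-subalgebra $A'\subset A$ (always containing $1$), let $\OO_{A',S}$ be the integral closure of $\OO_S$ in $A'$, and let $\rk A'$ be the rank of $\OO_{A',S}^\times/\OO_S^\times$. For an effective $K$-rational divisor $E$ on $U$, restriction to $D$ maps the Riemann--Roch space $\LL(E)$ to $A$; we denote this map by a bar. Put
\[m(E)=\dim\LL(E-D),\qquad \rho(E)=\max\{\rk A'\mid A'\subset\overline{\LL(E)}\}.\]
For $P\in U(\Kbar)$, define $m(P)$ and $\rho(P)$ by taking $E$ to be the Galois orbit of $P$. Let $J$ be the Jacobian of $C$, and let $r$ be the rank of $J(K)$.

\begin{thm}\label{count}
Suppose $\II$ has a point of degree $d$, and let $(m,\rho)$ be the lexicographically largest value of $(m(P),\rho(P))$ at such a point.
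\begin{enumerate}
\item[(a)] If $m\ge1$, then $N_d(B)\sim c\,B^{\kappa dm}(\log B)^{\rho+\sigma}$ for some $c>0$.
\item[(b)] $\II$ has only finitely many points of degree $d$ if and only if $m=\rho=0$.
\item[(c)] If $m=0$, then $(\log B)^\rho\ll N_d(B)\ll(\log B)^{\rho+r/2}$. Moreover $N_d(B)\sim c(\log B)^\rho$ for some $c>0$ if $r=0$, or if no function in $\Kbar(C)$ of degree at most $d$ has a pole at every point of $D$.
\end{enumerate}
\end{thm}

\begin{rmk}
Part (b) is a criterion for fixed $K$ and $S$. The problem of finding one is raised in \cite{Lev}, and the case $d=1$ is treated in \cite{ABP}. For $d\ge 2g-1+n$, Riemann--Roch gives $m=d+1-g-n$ and $\rho=\rk A$.
\end{rmk}

\begin{rmk}
We have not proved an asymptotic formula when $m=0$, $\rho\geq1$, and both conditions in (c) fail. In that case we obtain a formula in each linear system, but cannot sum over the systems. For the count of points of degree at most $d$, this gap disappears once $K$ and $S$ are large enough. Indeed, suppose $\phi\in K(C)$ has degree $e\le d$ and a pole at every point of $D$. By Hilbert irreducibility, some fibre $P=\phi^*(a)$ with $a\in K$ is a single Galois orbit. It lies in $\II$ for large $S$, and $1/(\phi-a)\in\LL(P-D)$. So (a) applies in degree $e$, and the degrees covered by (c) are negligible.
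\end{rmk}

In the setting of Theorem \ref{GHthm}, we get an asymptotic formula for every $d$ and $n$:

\begin{cor}\label{line}
Let $C=\PP^1$, and suppose $\II$ has a point of degree $d$. Then for some $c>0$,
\[N_d(B)\sim\begin{cases}c\,B^{\kappa d(d+1-n)}(\log B)^{\rk A+\sigma}&\text{if }n\le d,\\ c\,(\log B)^\rho&\text{if }n>d.\end{cases}\]
Here $\rho=\rk A$ if $n=d+1$, and $\rho=0$ if $n>2d$. If $n>d$ and the points of $D$ are $K$-rational, then $\rho\le\sigma\lfloor d/(n-d)\rfloor$, with equality once $S$ is large enough.
\end{cor}

\begin{rmk}
The closest earlier results we know are Barroero's count of $S$-integers \cite{Bar}, where $n=1$, and Grizzard and Gunther's count of units over $\QQ$ \cite{GG}, where $n=2$. Both give explicit constants and error terms, which we do not. See \cite{Wid} for affine space, and \cite{Alv} for points of small degree on curves with no integrality condition. For an example with $n=3$, take the exceptional units of degree $d\ge3$ over $\QQ$, such as the roots of $z^d-z-1$. The number of height at most $B$ is asymptotic to $cB^{d(d-2)}$.
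\end{rmk}

We turn to dynamics. Let $\varphi$ be a rational function of degree at least two such that $\varphi^2=\varphi\circ\varphi$ is not a polynomial. Silverman \cite{Sil2} proved that each orbit $\Orb_\varphi(P)=\{P,\varphi(P),\dots\}$ has finitely many integral points. Gunther and Hindes \cite[Theorem 1.7]{GH} proved that their average number, over points of bounded degree over $\QQ$, is zero. We find the rate of convergence.

\begin{thm}\label{average}
Let $\varphi\in\Kbar(z)$ be as above, and let $\mathcal P(B)=\bigcup_{e\le d}\PP^1(e,B)$. Then for some $c>0$,
\[\frac{\sum_{P\in\mathcal P(B)}\#(\Orb_\varphi(P)\cap\OSbar)}{\#\mathcal P(B)}\sim c\,\frac{(\log B)^\sigma}{B^{\kappa d}}.\]
The constant $c$ is the same for all such $\varphi$ with at least two distinct poles.
\end{thm}

As in \cite{Lev}, we view a point of degree $d$ as a divisor, and apply the unit equation inside each linear system. The main new step is an upper bound that is uniform in the linear system and, for $m\ge1$, summable over $J(K)$. The same bound disposes of the reducible divisors.

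\section{Notation and Previous Results}

For each place $v$ of $K$, we normalize $|\cdot|_v$ to be the modulus of Haar measure on $K_v$, extend it to $\Kbar_v$, and fix an embedding $\Kbar\subset\Kbar_v$. For a vector or polynomial, $\|\cdot\|_v$ is the largest absolute value of a coordinate or coefficient. We write $a_v\approx b_v$ if $c_v^{-1}b_v\le a_v\le c_vb_v$ for constants $c_v$, almost all equal to $1$. All constants may depend on $K,S,C,\psi,d$ and the $f_i$. We always take $X\ge2$.

Unless stated otherwise, divisors are effective and $K$-rational. A divisor is \emph{prime} if it is a single Galois orbit, and \emph{integral} if all its geometric points lie in $\II$. Put
\[M(E)=\prod_{P\in E}H(P)^\kappa\ge1,\]
where geometric points are taken with multiplicity. Then $N_d(B)$ is $d$ times the number of prime integral divisors of degree $d$ with $M(E)\le B^{\kappa d}$.

For $0\ne s\in\LL(E)$ we write $E_s=E+\dv s$. If $E$ lies on $U$, its \emph{ray class} is the set of $E_s$ with $\bar s\in K^\times$, or equivalently with $s\in1+\LL(E-D)$. The number $m(E)$ depends only on the linear equivalence class of $E$.

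Let $\Delta=\OO_{A,S}^\times$, and for $\varepsilon\in\Delta$ put
\[h(\varepsilon)=\sum_{v\in S}\log\max_{Q\in D(\Kbar)}|\varepsilon(Q)|_v.\]
If each maximum is replaced by the geometric mean, the sum vanishes by the product formula. So, by the unit theorem, $h$ extends to a convex, piecewise linear, positively homogeneous function on $(\Delta/\OO_S^\times)\otimes\RR$ that is positive away from $0$. Thus, if $\mathcal U\subset\OO_S^\times$ has finite index, a coset of a subgroup of rank $\beta$ in $\Delta/\mathcal U$ has
\begin{equation}\label{cosetcount}
cY^\beta+O(Y^{\beta-1})
\end{equation}
elements with $h\le Y$, for some $c>0$.

The general notion of a $(D,S)$-integral set $\mathcal R$ is that of \cite[Chapter 1]{V0}, with $S$ replaced by the places above it if $D$ is defined over an extension. We need only one consequence \cite[Lemma 1.4.6]{V0}: some non-constant $\varphi\in\Kbar(C)$ satisfies $\varphi(\mathcal R)\subset\OSbar$. For Weil functions $\lambda_{\Xi,v}$ of closed subsets $\Xi$, which we take to be non-negative, see \cite{Sil1}.

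We will use the following results.

\begin{thm}[Masser--Vaaler \cite{MV}]\label{MVthm}
For some $c>0$, we have $\#\PP^1(d,B)\sim cB^{\kappa d(d+1)}$.
\end{thm}

\begin{thm}[Schanuel, Cohen, Serre; see {\cite[Chapters 2, 9 and 13]{Se2}}]\label{thin}
For $\ell\ge2$, the number of $x\in\PP^{\ell-1}(K)$ with $\prod_v\|x\|_v\le X$ is $\asymp X^\ell$. A thin set contains $o(X^\ell)$ of them.
\end{thm}

\begin{thm}[Evertse--Schlickewei--Schmidt {\cite[Theorem 1.1]{ESS}}]\label{ESSthm}
Let $\Gamma\subset\Kbar^\times$ be finitely generated, and let $a_i\in\Kbar^\times$. The number of solutions of $a_1x_1+\dots+a_kx_k=1$ in $\Gamma^k$ with no vanishing subsum is bounded in terms of $k$ and the rank of $\Gamma$.
\end{thm}

\begin{thm}[Faltings {\cite[Theorem 2]{Fal}}]\label{Falthm}
Let $\Xi\subset J$ be closed, and let $\hat h$ be the N\'eron--Tate height of a symmetric ample class. For every place $v$ and $\eta>0$, we have $\lambda_{\Xi,v}\le\eta\hat h+O_\eta(1)$ on $J(K)\setminus\Xi$.
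\end{thm}

\begin{thm}[Vojta {\cite{V1}, \cite[Theorems 0.2 and 0.3]{V2}}]\label{Vojthm}
Let $\GG$ be a semiabelian variety over $K$. The Zariski closure of each of the following is a finite union of translates of semiabelian subvarieties:
\begin{enumerate}
\item[(i)] any subset of a finitely generated subgroup of $\GG(K)$;
\item[(ii)] the set of $\OO_S$-points of a model of the complement of a divisor in $\GG$.
\end{enumerate}
In case (ii) the translates do not meet the divisor.
\end{thm}

\section{Heights in linear systems}

Let $G\neq0$ be a divisor, and fix a basis of $\LL(G)$ containing $1$. Let $\phi:C\to\PP^k$ be a non-constant morphism over $\Kbar$, with $\delta=\deg\phi^*\OO(1)$. For $s\in\LL(G)$ and general $y=(y_0,\dots,y_k)$, put
\[\Phi_\phi(s)(y)=\prod_{P\in G}(y\cdot\phi(P))\prod_{Q\in\phi^*\{y\cdot x=0\}}s(Q).\]
The first product is a fixed form, which we scale to have coefficients in $K$ if $\phi$ is defined over $K$. The second is the norm of $s$ under the degree $\delta$ cover $\{(Q,y)\mid y\cdot\phi(Q)=0\}\to\PP^k$. So $\Phi_\phi$ is a homogeneous polynomial of degree $\delta$ in $s$. For $s\ne0$, over any extension field, $\Phi_\phi(s)$ is a non-zero multiple of the Chow form $\prod_{P\in G+\dv s}(y\cdot\phi(P))$. The Nullstellensatz then gives
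\begin{equation}\label{null}
\|\Phi_\phi(s)\|_v\approx\|s\|_v^\delta,
\end{equation}
with constants depending on $G$ and $\phi$. For a function $f$, we take $\phi=[1:f]$ and $y=(z,-1)$, and regard $\Phi_f(s)$ as a polynomial in $z$.

\begin{lem}\label{gauge}
There are continuous functions $N_v$ on $\LL(G)\otimes K_v$, positive away from $0$ and satisfying $N_v(as)=|a|_vN_v(s)$, such that
\[M(G+\dv s)=\prod_vN_v(s)\qquad(0\ne s\in\LL(G)).\]
For finite $v$, the function $N_v$ is locally constant away from $0$. For almost all $v$, it equals $\|\cdot\|_v$.
\end{lem}

\begin{proof}
For a form $F=\prod_i(y\cdot a_i)$ over $\Kbar_v$, put $M_v(F)=\prod_i\|a_i\|_v$. This is continuous on the cone of such forms, and equals $\|F\|_v$ for finite $v$ by Gauss's lemma. If $F$ is defined over $K$, then $\prod_vM_v(F)=\prod_iH(a_i)^\kappa$. Take $N_v=(M_v\circ\Phi_\psi)^{1/\delta}$ and use \eqref{null}.
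\end{proof}

To treat all linear systems of degree $d$ at once, we embed them in a single one. Fix $G$ of degree at least $d+g$. For each divisor $E$ of degree $d$, choose $0\ne u_E\in\LL(G-E)$, and define
\[\|s\|_{E,v}=\|su_E\|_v/\|u_E\|_v\qquad(s\in\LL(E)),\]
with the norms on the right taken in $\LL(G)$.

\begin{lem}\label{uniform}
The following hold with constants independent of $E$ and of $0\ne s\in\LL(E)$.
\begin{enumerate}
\item[(a)] We have $\prod_v\|s\|_{E,v}\asymp M(E_s)/M(E)$.
\item[(b)] Suppose $E$ and $E_s$ are integral and $M(E),M(E_s)\le X$. Then for all $Q\in D(\Kbar)$,
\[|s(Q)|_v\approx\|s\|_{E,v}\quad(v\notin S),\qquad \log\frac{|s(Q)|_v}{\|s\|_{E,v}}=O(\log X)\quad(v\in S).\]
\item[(c)] There is a fixed finite set $\Theta\subset A^\times$ containing $1$ such that, in case (b), $\bar s\in K^\times\theta\varepsilon$ for some $\theta\in\Theta$ and $\varepsilon\in\Delta$ with $h(\varepsilon)\ll\log X$.
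\end{enumerate}
\end{lem}

\begin{proof}
Write $G+\dv u_E=E+E^*$. Then $G+\dv(su_E)=E_s+E^*$, and (a) follows from Lemma \ref{gauge}.

For (b), fix a non-constant $f\in\Kbar(C)$ whose only pole is $Q$. The map $(f_1,\dots,f_t):U\to\mathbb A^t$ is finite, so $f$ is integral over $K[f_1,\dots,f_t]$. After multiplying $f$ by a positive integer, we may assume $f(\II)\subset\OSbar$. Put $\chi_E(z)=\prod_{P\in E}(z-f(P))$. Then
\[\frac{\Phi_f(su_E)}{\Phi_f(u_E)}=s(Q)^{\deg f}\,\frac{\chi_{E_s}}{\chi_E},\]
because both sides have the same divisor and the same value at $z=\infty$. For polynomials of bounded degree, $\|F_1F_2\|_v\approx\|F_1\|_v\|F_2\|_v$. So \eqref{null} gives
\[\|s\|_{E,v}^{\deg f}\approx|s(Q)|_v^{\deg f}\,\|\chi_{E_s}\|_v/\|\chi_E\|_v.\]
For $v\notin S$, both $\chi_E$ and $\chi_{E_s}$ have norm $1$. For $v\in S$, their norms lie between $1$ and $X^{O(1)}$, since their roots have bounded degree and height $X^{O(1)}$. This proves (b).

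For (c), the class group is finite, so we may scale $s$ by $K^\times$ to get $\|s\|_{E,v}\approx1$ for $v\notin S$. By (b), $\bar s$ then generates one of finitely many fractional ideals of $\OO_{A,S}$. Let $\Theta$ contain $1$ and a generator of each. Finally,
\[h(\varepsilon)\le\sum_{v\in S}\max_{Q,Q'}\log|\varepsilon(Q)/\varepsilon(Q')|_v\ll\log X\]
by (b).
\end{proof}

\section{Upper bounds for integral divisors}

The first lemma is a version of the theorem that a decomposable form equation has boundedly many families of solutions \cite{EG}. We include the short proof.

\begin{lem}\label{families}
For every $K$-subspace $V'\subset A$, the set $V'\cap K^\times\Theta\Delta$ is covered by $O(1)$ sets $xA'\subset V'$, where $x\in A^\times$ and $A'$ is a subalgebra. The constant does not depend on $V'$.
\end{lem}

\begin{proof}
Define $V'\otimes\Kbar$ by at most $n$ equations $\sum_Qa_Qx(Q)=0$. Given $x\in V'\cap K^\times\Theta\Delta$, partition the non-zero terms of each equation into minimal vanishing subsums. Record the index sets of these subsums, and the ratios $x(Q)/x(Q')$ within each index set. By Theorem \ref{ESSthm} there are $O(1)$ possible records. Let $A'$ consist of the elements of $A$ that are constant on each index set. Then $xA'\subset V'$, and every element with the same record as $x$ lies in $xA'$.
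\end{proof}

For a linear equivalence class $L$ of divisors of degree $d$, let $\mu(L)$ be the least value of $M$ on $L$.

\begin{lem}\label{oneclass}
The following hold uniformly in $L$.
\begin{enumerate}
\item[(i)] The integral $E\in L$ with $M(E)\le X$ and $\rho(E)\le\rho$ lie in $O((\log X)^\rho)$ ray classes.
\item[(ii)] Each ray class in $L$ has $O((X/\mu(L))^{m(L)}(\log X)^\sigma)$ integral members with $M\le X$. It has only one member if $m(L)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In each part, let $E$ be one of the divisors being counted, and write the others as $E_s$.

(i) By Lemmas \ref{uniform}(c) and \ref{families}, we may assume that $\bar s$ lies in a fixed set $xA'\subset\overline{\LL(E)}$, and that $\bar s\in K^\times\theta\varepsilon$ with $\theta$ fixed. Since $\LL(E_s)=s^{-1}\LL(E)$, we have $A'\subset\overline{\LL(E_s)}$, so $\rk A'\le\rho$. The ratio of two of the units $\varepsilon$ lies in $\OO_{A',S}^\times$ and has $h\ll\log X$. As $A$ has finitely many subalgebras, \eqref{cosetcount} leaves $O((\log X)^\rho)$ choices for $\bar s$ modulo $K^\times$.

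(ii) Take $s\in1+\LL(E-D)$. The last claim is then clear. By Lemma \ref{uniform}, we have $\|s\|_{E,v}\approx1$ for $v\notin S$, and $\log\|s\|_{E,v}=O(\log X)$ for $v\in S$. Also $\prod_v\|s\|_{E,v}\ll X/M(E)$. Fix an infinite place $v_0$, and round $\|s\|_{E,v}$ up to a power of $2$ at the other places of $S$. This puts $s$ in one of $O((\log X)^\sigma)$ boxes
\[\|s\|_{E,v}\le R_v\ \text{ for all }v,\qquad\text{where }\prod_vR_v\ll X/M(E).\]
If $s\ne s'$ lie in one box, Lemma \ref{uniform}(a) gives $\prod_v\|s-s'\|_{E,v}\gg\mu(L)/M(E)$. Hence
\[R_{v_0}\,\mu(L)/X\ll\|s-s'\|_{E,v_0}\ll R_{v_0}.\]
We have $X\ge\mu(L)$, so comparing volumes in the $m(L)$-dimensional space $\LL(E-D)\otimes K_{v_0}$ shows that the box has $O((X/\mu(L))^{m(L)})$ such points.
\end{proof}

For a fixed divisor $E_0$ of degree $d$, functoriality of heights gives
\begin{equation}\label{NT}
\hat h([E-E_0])\ll\log M(E)+1.
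\end{equation}
So, by the Mordell--Weil theorem,
\begin{equation}\label{classes}
\#\{L\mid\mu(L)\le X\}\ll(\log X)^{r/2},\qquad\text{and hence}\qquad\sum_L\mu(L)^{-1}<\infty.
\end{equation}
Summing Lemma \ref{oneclass} over $L$ now proves the following.

\begin{prop}\label{upper}
The number of integral divisors $E$ of degree $d$ with $M(E)\le X$, $m(E)=m$ and $\rho(E)\le\rho$ is $O(X^m(\log X)^{\rho+\sigma})$ if $m\ge1$, and $O((\log X)^{\rho+r/2})$ if $m=0$.
\end{prop}

Call a divisor $E$ on $U$ \emph{free} if $m(E)\ge1$ and $E$ is disjoint from the base locus of $|E-D|$. For $E\neq0$, this is equivalent to having $m(E')<m(E)$ whenever $0\le E'<E$. Since $m(0)=0$, a prime divisor with $m(E)\ge1$ is free.

\begin{cor}\label{reducible}
Let $m\ge1$. The number of free integral divisors $E$ of degree $d$ that are not prime, and have $m(E)=m$ and $M(E)\le X$, is $O(X^{m-1}(\log X)^{O(1)})$.
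\end{cor}

\begin{proof}
Write $E=E_1+E_2$ with $E_i\ne0$. Both summands are integral, $m(E_i)\le m-1$, and $M(E_1)M(E_2)\le X$. Split the range of $M(E_1)$ dyadically and apply Proposition \ref{upper} to each summand.
\end{proof}

\section{Finiteness of divisors and of linear systems}

Let $J_D$ be the generalized Jacobian with modulus $D$ \cite{Se1}. It classifies line bundles of degree zero with a trivialization along $D$. It is semiabelian: the natural map $\pi:J_D\to J$ has kernel a torus $T$, with $T(K)=A^\times/K^\times$. Fix an integral divisor $E_0$ of degree $d$. On the symmetric power $U^{(d)}$, define
\[\alpha:U^{(d)}\to J_D,\qquad\alpha(E)=(\OO(E-E_0),1|_D).\]
Then $\alpha(E_s)=\alpha(E)+[\bar s]$, so the fibres of $\alpha$ are the ray classes.

\begin{lem}\label{fg}
The images of the integral divisors of degree $d$ lie in finitely many cosets of a finitely generated group $\Gamma\subset J_D(K)$. It can be chosen so that the $n$th power of each element of $\Gamma\cap T$ comes from $\Delta$.
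\end{lem}

\begin{proof}
For $v\notin S$, the $E\in U^{(d)}(K_v)$ with $|f_i(P)|_v\le1$ for all $i$ and all $P\in E$ form a compact set. For almost all $v$, its image lies in the group $\Gamma_v$ of $\OO_v$-points of a fixed model of $J_D$. For the other $v\notin S$, let $\Gamma_v$ be any compact open subgroup of $J_D(K_v)$. The images of the integral divisors then lie in finitely many cosets of $\Gamma=J_D(K)\cap\bigcap_{v\notin S}\Gamma_v$.

If $x\in A^\times$ represents an element of $\Gamma\cap T$, compactness of $\Gamma_v$ gives $|x(Q)/x(Q')|_v=1$ for $v\notin S$. So $x^n/N_{A/K}(x)\in\Delta$. Hence $\Gamma\cap T$ is finitely generated, and by Mordell--Weil so is $\Gamma$.
\end{proof}

The next result is an integral analogue of the finiteness of isolated points \cite{BELOV}.

\begin{prop}\label{isolated}
Only finitely many integral divisors $E$ of degree $d$ have $m(E)=\rho(E)=0$.
\end{prop}

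\begin{proof}
Suppose not. The map $\alpha$ is injective on these divisors. By Lemma \ref{fg} and Theorem \ref{Vojthm}(i), there is an infinite set $\mathcal E$ of them whose image lies in one coset of $\Gamma$ and is dense in a translate of a semiabelian subvariety $\GG$. Taking $E_0\in\mathcal E$, we get $\alpha(\mathcal E)\subset\Gamma_0:=\Gamma\cap\GG$.

We first show that $\Gamma_0\cap T$ is finite. Otherwise it contains a class $[\varepsilon]$ of infinite order with $\varepsilon\in\Delta$. The constructible set $\alpha(U^{(d)})$ contains a dense open subset of $\GG$. So some $E\in\mathcal E$ has $\alpha(E)+[\varepsilon^i]\in\alpha(U^{(d)})$ for all $0\le i<n$. This means that each $\varepsilon^i$ lies in $\overline{\LL(E)}\otimes\Kbar$, and hence in $\overline{\LL(E)}$. Thus $K[\varepsilon]\subset\overline{\LL(E)}$, contradicting $\rho(E)=0$.

Let $|x|$ be a word length on $\Gamma_0$. Since $\pi$ has finite kernel on $\Gamma_0$, \eqref{NT} gives
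\begin{equation}\label{quadratic}
|\alpha(E)|^2\ll\hat h(\pi\alpha(E))+1\ll\log M(E)+1\qquad(E\in\mathcal E).
\end{equation}

We now bound $M(E)$ from above. Compactify $J_D$ to a $\PP^{n-1}$-bundle $\overline J_D$ over $J$, by allowing any non-zero section along $D$ in place of a trivialization. Put $\partial'=\overline J_D\setminus J_D$ and $\partial=C^{(d)}\setminus U^{(d)}$. Let $\Xi\subset J$ be the closed set of classes $[E-E_0]$ with $E\in C^{(d)}(\Kbar)$ and $E\ge D$. For $E\in\mathcal E$ we have $\pi\alpha(E)\notin\Xi$, because $m(E)=0$.

The formula for $\alpha$ defines a morphism to $\overline J_D$ on $\{E\in C^{(d)}\mid E\not\ge D\}$, and this morphism sends points of $\partial$ into $\partial'$. So on the closure of its graph, the preimage of $\partial$ lies in the union of the preimages of $\partial'$ and $\Xi$. As $\partial$ is ample and each $E\in\mathcal E$ is integral, we get
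\[\log M(E)\ll1+\sum_{v\in S}\lambda_{\partial,v}(E)\ll1+\sum_{v\in S}\big(\lambda_{\partial',v}(\alpha(E))+\lambda_{\Xi,v}(\pi\alpha(E))\big).\]
Translation by a generator of $\Gamma_0$ extends to an automorphism of $\overline J_D$ that preserves $\partial'$, so it changes $\lambda_{\partial',v}$ by $O(1)$. Hence $\lambda_{\partial',v}(\alpha(E))\ll|\alpha(E)|+1$. By Theorem \ref{Falthm} and \eqref{NT}, the terms $\lambda_{\Xi,v}$ can be absorbed into the left side. Thus $\log M(E)\ll|\alpha(E)|+1$. Together with \eqref{quadratic}, this bounds $|\alpha(E)|$, so $\mathcal E$ is finite. This is a contradiction.
\end{proof}

For $n>d$, part (ii) below appears in the proof of the main theorem of \cite{Lev}.

\begin{prop}\label{fewclasses}
\begin{enumerate}
\item[(i)] Let $L$ be a linear class with $m(L)=0$. The divisors $E_1$ that occur in decompositions $E_1+E_2$ of integral members of $L$ lie in finitely many linear classes.
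\item[(ii)] Suppose no function in $\Kbar(C)$ of degree at most $d$ has a pole at every point of $D$. Then the integral divisors of degree $d$ lie in finitely many linear classes.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix the degrees of $E_1$ and $E_2$, and define $\alpha$ in each of these degrees. By Lemma \ref{fg} and Theorem \ref{Vojthm}(i), each component of the closure of the set of pairs $(\alpha(E_1),\alpha(E_2))$ is a translate of a semiabelian variety $\GG\subset J_D^2$. By constructibility, a dense open subset of this translate comes from pairs of effective divisors on $U_{\Kbar}$ whose sum has class $L$. Since $m(L)=0$, the point $\alpha(E_1)+\alpha(E_2)$ determines $E_1+E_2$, and so leaves finitely many choices for the pair. Hence addition $\GG\to J_D$ has finite kernel. Its image lies in $T$. So $\GG$ is affine, and its image in $J^2$ is a point.

(ii) For $E\in U^{(d)}(\Kbar)$, the reciprocal of a non-zero element of $\LL(E-D)$ would violate the hypothesis. So $\alpha$ is injective on $\Kbar$-points. Let $\mathcal Y$ be a component of the closure of the integral divisors in the affine variety $U^{(d)}$. By Lemma \ref{fg} and Theorem \ref{Vojthm}(i), after a translation $\alpha(\mathcal Y)$ is dense in a semiabelian subvariety $\GG$. The map $\mathcal Y\to\GG$ is injective and birational, so it is an open immersion by Zariski's main theorem. Since $\mathcal Y$ is affine, its complement is a divisor or empty. Integral points are dense in $\mathcal Y$, so Theorem \ref{Vojthm}(ii) gives $\mathcal Y=\GG$. Again $\GG$ is affine, and its image in $J$ is a point.
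\end{proof}

\section{Number of integral points of fixed degree}

We first count in a single linear system; compare \cite{EvG} for decomposable form equations. Fix an integral divisor $E$ of degree $d$, with linear class $L$. Put $V=\LL(E)$ and $W=\LL(E-D)$, and take the norms and the functions $N_v$ of Section 3 with $G=E$. Up to the end of Proposition \ref{system}, constants may depend on $E$.

\begin{lem}\label{pieces}
There are a full $\OO_S$-lattice $\Lambda\subset V$ and elements $s_1=1,s_2,\dots,s_k\in V$, with $\bar s_j\in A^\times$, such that the sets
\[\Sigma_j=\{s\in s_j+\Lambda\mid\bar s\in\bar s_j\Delta\}\]
are disjoint and $\prod_{v\notin S}N_v$ is constant on each. The map $s\mapsto E_s$ sends $\bigcup_j\Sigma_j$ onto the set of integral members of $L$, and its fibres are $\OO_S^\times$-orbits.
\end{lem}

\begin{proof}
For $v\notin S$, let $\Omega_v$ be the set of non-zero $s\in V\otimes K_v$ with $|f_i(P)|_v\le1$ for all $i$ and all $P\in E_s$. This condition says that the coefficient of $z^d$ in each $\Phi_{f_i}(s)$ has maximal absolute value. So $\Omega_v$ is open and closed in $(V\otimes K_v)\setminus\{0\}$. That coefficient is a non-zero constant times $\prod_{Q\in f_i^*\infty}s(Q)$. By \eqref{null}, there is a finite set $S'\supset S$, with $\OO_{S'}$ principal, such that for $v\notin S'$ we have $N_v=\|\cdot\|_v$, $|s(Q)|_v\le\|s\|_v$, and
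\[\Omega_v=\{s\ne0\mid |s(Q)|_v=\|s\|_v\text{ for all }Q\in D(\Kbar)\}.\]

Choose a finite set of representatives, including the identity, for $\prod_{v\in S'\setminus S}|K_v^\times|_v$ modulo $\OO_{S'}^\times$. Let $\Sigma$ be the set of $s\in V$ that lie in every $\Omega_v$, have $\|s\|_v=1$ for $v\notin S'$, and have $(\|s\|_v)_{v\in S'\setminus S}$ among these representatives. Each integral member of $L$ comes from exactly one $\OO_S^\times$-orbit in $\Sigma$, and $1\in\Sigma$.

The conditions at $S'\setminus S$ define a compact open set, on which the $N_v(s)$ and $|s(Q)|_v$ are non-zero and locally constant. So this set is a finite union of cosets of a product of lattices $\Lambda_v$, with these functions constant on each coset. Let $\Lambda$ have completion $\Lambda_v$ for $v\in S'\setminus S$, and the unit ball for $v\notin S'$. Choose one $s_j\in\Sigma$ in each coset that meets $\Sigma$. Then $\Sigma\cap(s_j+\Lambda)=\Sigma_j$.
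\end{proof}

Let $\mathcal U\subset\OO_S^\times$ be the finite-index subgroup that stabilizes every $\Sigma_j$, and put
\[Z_j=\{\varepsilon\in\Delta\mid\bar s_j\varepsilon\in\bar s_j+\overline\Lambda\}/\mathcal U\subset\Delta/\mathcal U.\]

\begin{lem}\label{cosets}
\begin{enumerate}
\item[(i)] Each $Z_j$ is a finite union of cosets of subgroups, and $Z_1$ contains a subgroup of rank $\rho(E)$.
\item[(ii)] Let $Z,Z'\subset\Delta/\mathcal U$ be finite unions of cosets with $Z\not\subset Z'$. Then $Z\setminus Z'$ has $cY^\beta+O(Y^{\beta-1})$ elements with $h\le Y$. Here $c>0$, and $\beta$ is the largest rank of a coset contained in $Z$ but not in $Z'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A set $\Delta\cap xA'$ is empty or a coset of $\OO_{A',S}^\times$. So, by Lemma \ref{families}, every subspace of $A$ meets $\Delta$ in a finite union of cosets. Choose an integer $q\ge1$ with $q\bar s_j\OO_{A,S}\cap\overline V\subset\overline\Lambda$ for all $j$. For $\varepsilon\in\Delta\cap\bar s_j^{-1}\overline V$, membership in $Z_j$ depends only on $\varepsilon$ modulo $q$. This proves the first claim. For the second, take $A'\subset\overline V$ with $\rk A'=\rho(E)$, and use the units of $\OO_{A',S}$ that are $1$ modulo $q$.

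(ii) Write $Z$ as a union of cosets, discard those contained in $Z'$, and let $\beta$ be the largest remaining rank. Inclusion-exclusion and \eqref{cosetcount} give the formula with $c\ge0$. Now let $Z_0\subset Z$ be any coset with a point outside $Z'$. Cosets in a finitely generated abelian group are closed in the profinite topology, so $Z_0\setminus Z'$ contains a coset of the same rank as $Z_0$. Hence $c>0$, and $Z_0$ has rank at most $\beta$.
\end{proof}

The next lemma counts inside a ray class. Its proof uses a fundamental domain for the units, as in Schanuel's theorem and in \cite{MV,Wid}. For $s\in V\setminus W$, put
\[\nu_v(s)=\min_{w\in W\otimes K_v}N_v(s+w),\qquad\nu(s)=\prod_{v\in S}\nu_v(s).\]
Since $V/W$ embeds in $A$, we have $\nu_v(s)\asymp\max_Q|s(Q)|_v$. Therefore
\begin{equation}\label{nuh}
\log\nu(s)=h(\varepsilon)+O(1)\qquad\text{if }\bar s=\bar s_j\varepsilon\text{ with }\varepsilon\in\Delta.
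\end{equation}

\begin{lem}\label{lattice}
Suppose $m=\dim W\ge1$. There is a $c_0>0$ such that, as $X$ and $X/\nu(s)$ both tend to infinity,
\[\#\Big\{w\in\Lambda\cap W\ \Big|\ \prod_{v\in S}N_v(s+w)\le X\Big\}\sim c_0X^m\Big(\log\frac X{\nu(s)}\Big)^\sigma,\]
uniformly in $s\in V\setminus W$.
\end{lem}

\begin{proof}
Choose $z_v\in s+W\otimes K_v$ with $N_v(z_v)=\nu_v$. We are counting the points $y$ of a translate $\Lambda'$ of $\Lambda\cap W$ in $\prod_{v\in S}W\otimes K_v$ that satisfy $\prod_vN_v(z_v+y_v)\le X$.

Put $\Log y=(\log N_v(y_v))_v\in\RR^S$. Define $\mathbf e\in\RR^S$ by $e_v=[K_v:\RR]/\kappa$ for infinite $v$, and $e_v=0$ otherwise. Let $\mathcal F$ be a half-open fundamental parallelotope for the logarithmic lattice of $\OO_S^\times$ in the hyperplane $\sum t_v=0$. For $l$ in that lattice, define the \emph{cell}
\[\mathcal C_l(X)=\{y\mid\Log y\in l+\mathcal F+(-\infty,\log X]\,\mathbf e\},\]
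and call $l+\mathcal F+(\log X)\mathbf e$ its \emph{lid}. The cells partition $\{0<\prod_vN_v(y_v)\le X\}$.

Each cell is obtained from $\mathcal C_0(1)$ by multiplying by a unit and dilating the infinite components by $X^{1/\kappa}$. The set $\mathcal C_0(1)$ has positive measure. It is a finite disjoint union of products of a compact open set at the finite places with a bounded set in $\RR^{\kappa m}$. These bounded sets have boundary of measure zero, because each is the preimage of a convex set under $\Log$ and the $N_v$ are homogeneous. Units preserve $\Lambda\cap W$, so ordinary lattice point counting shows that each cell contains $(c_1+o(1))X^m$ points of $\Lambda'$. Here $c_1>0$, and the estimate is uniform in $l$ and $\Lambda'$. In the same way, a box $\{N_v(y_v)\le R_v\text{ for }v\in S\}$ contains $O(1+\prod_vR_v^m)$ points of $\Lambda'$.

Fix $0<\eta<1$. By homogeneity and uniform continuity, there is a $\tau\ge1$, independent of $s$, such that
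\begin{equation}\label{continuity}
|N_v(z_v+y_v)-N_v(y_v)|\le\eta R\qquad\text{whenever }R\ge\max(N_v(y_v),\tau\nu_v).
\end{equation}
Put $Y=\log(X/\nu(s))$, $X_\pm=X(1\mp\eta)^{-|S|}$, and $\mathcal Q=\{t\mid t_v\ge\log(\tau\nu_v)\text{ for all }v\}$. By \eqref{continuity}, if the lid of $\mathcal C_l(X_-)$ lies in $\mathcal Q$, then all points of $\Lambda'$ in that cell are counted. Conversely, a counted point with $\Log y\in\mathcal Q$ lies in a cell $\mathcal C_l(X_+)$ whose lid meets $\mathcal Q$. The slice of $\mathcal Q$ by $\sum t_v=\log X_\pm$ is a translate of a standard $\sigma$-simplex dilated by $Y+O_\eta(1)$. So both collections have $(c_2+o(1))Y^\sigma$ cells, with $c_2>0$ independent of $\eta$.

The remaining counted points have $N_v(y_v)<\tau\nu_v$ at some place. At every place we have $\max(\nu_v,N_v(y_v))\ll N_v(z_v+y_v)$. If $\sigma\ge1$, a dyadic decomposition at $\sigma-1$ of the other places covers these points by $O(Y^{\sigma-1})$ boxes with $\prod_vR_v\ll_\eta X$. If $\sigma=0$, they lie in one box of size $\tau\nu(s)=o(X)$. Either way there are $o(X^mY^\sigma)$ of them. Letting $\eta\to0$ proves the lemma with $c_0=c_1c_2$.
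\end{proof}

Let $\mathcal N_L(X)$ be the number of prime integral members of $L$ with $M\le X$.

\begin{prop}\label{system}
Suppose $E$ is prime, and let $m=m(E)$. There are $c_L>0$ and an integer $\beta_L\ge\rho(E)$ such that
\[\mathcal N_L(X)\sim\begin{cases}c_LX^m(\log X)^{\beta_L+\sigma}&\text{if }m\ge1,\\ c_L(\log X)^{\beta_L}&\text{if }m=0.\end{cases}\]
\end{prop}

\begin{proof}
Each integral member of $L$ corresponds to $[\OO_S^\times:\mathcal U]$ orbits of $\mathcal U$ on $\bigcup_j\Sigma_j$. For each element of $Z_j$, choose a representative $\varepsilon$ and an $s\in\Sigma_j$ with $\bar s=\bar s_j\varepsilon$. The $\mathcal U$-orbits on $\Sigma_j$ are then represented exactly once by the $s+w$ with $w\in\Lambda\cap W$. On $\Sigma_j$, the function $M(E_s)$ is a constant multiple of $\prod_{v\in S}N_v(s)$.

Suppose $m\ge1$. By Corollary \ref{reducible}, we may count free divisors instead of prime ones. An integral $E_s$ fails to be free exactly when $s\in\LL(E-P)$ for a prime divisor $P\subset U$ in the base locus of $|E-D|$. There are finitely many such subspaces, and they contain $W$. So, as in Lemma \ref{cosets}(i), the excluded $\varepsilon$ form a finite union of cosets $Z_j'$.

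Fix $j$ with $Z_j\not\subset Z_j'$, let $\beta_j$ be given by Lemma \ref{cosets}(ii), and put $Y=\log X$. By \eqref{nuh} and Lemma \ref{lattice}, each $\varepsilon\in Z_j\setminus Z_j'$ with $h(\varepsilon)\le Y-\sqrt Y$ contributes $(c_j+o(1))X^m(Y-h(\varepsilon))^\sigma$, uniformly, with $c_j>0$. By partial summation, their total is asymptotic to a positive multiple of $X^mY^{\beta_j+\sigma}$. Any other $\varepsilon$ that contributes has $Y-\sqrt Y<h(\varepsilon)\le Y+O(1)$. There are $o(Y^{\beta_j})$ of these, and each contributes $O(X^mY^\sigma)$ by Lemma \ref{oneclass}(ii). Summing over $j$ gives the formula, with $\beta_L=\max_j\beta_j$.

Suppose $m=0$. By Lemmas \ref{pieces} and \ref{cosets}(i), the ray classes of the integral divisors in any one linear class form a finite union of cosets of subgroups of $A^\times/K^\times$. A sum of two cosets is a coset. So, by Proposition \ref{fewclasses}(i), the ray classes of the non-prime integral members of $L$ also form a finite union of cosets. Each ray class in $L$ has one member, so the prime members correspond to sets $Z_j\setminus Z_j'$, with $Z_j'$ a finite union of cosets. As $W=0$, \eqref{nuh} gives $\log M(E_s)=h(\varepsilon)+O(1)$. The formula now follows from Lemma \ref{cosets}(ii).

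In both cases $1\notin Z_1'$, since $E$ is prime. Hence $\beta_L\ge\rho(E)$ by Lemma \ref{cosets}.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{count})]
Put $X=B^{\kappa d}$. For (a), the points with $m(P)<m$ are negligible by Proposition \ref{upper}. For the classes $L$ with $m(L)=m$, Lemma \ref{oneclass} gives
\[\frac{\mathcal N_L(X)}{X^m(\log X)^{\rho+\sigma}}\ll\mu(L)^{-m},\]
uniformly in $L$ and $X$. By Proposition \ref{system}, the left side therefore has a limit as $X\to\infty$. This limit is positive if $L$ contains an integral prime $P$ with $\rho(P)=\rho$. By \eqref{classes} and dominated convergence, we may sum the limits over $L$. This proves (a).

In (c), the upper bound is Proposition \ref{upper}, and the lower bound is Proposition \ref{system}. Under either extra hypothesis, only finitely many $L$ contribute: either $J(K)$ is finite, or Proposition \ref{fewclasses}(ii) applies. Each has $\beta_L\le\rho$ by Lemma \ref{oneclass}, and at least one has $\beta_L=\rho$. This gives the asymptotic formula.

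Finally, (b) follows from Proposition \ref{isolated}, together with (a) and (c).
\end{proof}

\begin{proof}[(Proof of Corollary \ref{line})]
On $\PP^1$ we have $r=0$ and $m=\max(0,d+1-n)$. Also $\overline{\LL(E)}=A$ if $n\le d+1$. So it remains only to study $\rho$ for $n>d$.

A subalgebra $A'\subset\overline{\LL(E)}$ of dimension $k$ corresponds to a partition $D(\Kbar)=D_1\sqcup\dots\sqcup D_k$. The indicator function of $D_i$ lifts to a non-zero function of degree at most $d$, so $n-|D_i|\le d$. Hence $k-1\le\lfloor d/(n-d)\rfloor$. If $n>2d$, this forces $A'=K$ and $\rho=0$. If the points of $D$ are rational, then $\rk A'=(k-1)\sigma$, which gives the stated bound.

For equality, we may assume $k:=\lfloor n/(n-d)\rfloor\ge2$. Partition $D$ into $k$ sets $D_i$ of size at least $n-d$, and choose distinct points $a_i\in U(K)$. Let $F_i$ be a binary form of degree $d$ with simple zeros on $D\setminus D_i$ and any other zeros at $a_i$. The $F_i$ have no common zero. So by Hilbert irreducibility, some $F=\sum c_iF_i$ with all $c_i\in K^\times$ is irreducible. Its zero divisor $P$ lies on $U$, and is integral for large $S$. The functions $c_iF_i/F\in\LL(P)$ restrict to the indicators of the $D_i$. Hence $\rho(P)\ge(k-1)\sigma$.
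\end{proof}

\section{Density of integral points and averages over orbits}

\begin{proof}[(Proof of Theorem \ref{density})]
Choose a non-constant $\varphi\in\Kbar(C)$ with $\varphi(\mathcal R)\subset\OSbar$, and a finite Galois extension $K'/K$ over which it is defined. For $K\subset F\subset K'$, let $\II_F$ be the set of points at which all conjugates of $\varphi$ over $F$ take values in $\OSbar$. Passing to the elementary symmetric functions of these conjugates shows that $\II_F$ is empty or of the form \eqref{model} over $F$.

Let $P$ have degree $d$ and satisfy $\varphi(P)\in\OSbar$, and put $F=K(P)\cap K'$. The group $\operatorname{Gal}(\Kbar/K(P))$ maps onto $\operatorname{Gal}(K'/F)$, so $P\in\II_F$. Let $P_F$ be the Galois orbit of $P$ over $F$, which has degree $d/[F:K]$. Computed over $F$, its height is $M(P_F)=H(P)^{\kappa d}$. So we may use $X=B^{\kappa d}$ for every $F$.

Let $\ell$ be the largest value of $\dim\LL(E)$ over all prime divisors $E$ of degree $d$ on $C$. If $\ell=1$, then $\LL(P_F)=F$, so $m(P_F)=\rho(P_F)=0$ for every $P$ as above. Proposition \ref{isolated} over each $F$ would then leave only finitely many $P$. Hence $\ell\ge2$.

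If $E$ is prime and $\dim\LL(E)=\ell$, the base locus of $|E|$ is a proper $K$-rational subdivisor of $E$, so it is empty. The incidence variety in $C\times|E|$ is then a projective bundle over $C$, and is irreducible. So the non-prime members of $|E|$ form a thin set. Theorem \ref{thin} and Lemma \ref{gauge} give
\[\#C(d,B)\gg X^\ell.\]

We now bound the numerator. If $F\ne K$, then $P_F$ is a proper subdivisor of $P_K$. Since $|P_K|$ has no base points when $\dim\LL(P_K)=\ell$, we get $\dim\LL(P_F)\le\ell-1$, and so $m(P_F)\le\ell-2$. By Proposition \ref{upper} over $F$, the number of these points is
\begin{equation}\label{subfields}
O\big(X^{\ell-2}(\log X)^{O(1)}\big).
\end{equation}
If $F=K$, then $m(P_K)\le\ell-1$. Equality forces $\overline{\LL(P_K)}=K$, and hence $\rho(P_K)=0$. By Proposition \ref{upper}, there are $O(X^{\ell-1}(\log X)^\sigma)$ of these points. This proves the bound.

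In each degree $e\le d$, then, $\mathcal R$ is finite or has density zero. The last assertion follows.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{average})]
We use \cite[Proposition 4.1]{GH}: for $\varphi$ as in the theorem, there is an $N'$ such that a non-preperiodic point $P$ of degree at most $\kappa d$ over $\QQ$ has $\varphi^j(P)\notin\OSbar$ for all $j>N'$. By Northcott's theorem there are finitely many preperiodic points of bounded degree. So the numerator equals
\[\sum_{j=0}^{N'}\#\{P\in\mathcal P(B)\mid\varphi^j(P)\in\OSbar\}+O(1).\]

Put $X=B^{\kappa d}$. By Theorem \ref{MVthm}, the denominator is asymptotic to a positive multiple of $X^{d+1}$, and there are $O(X^{d-1})$ points of degree less than $d$. Apply the previous proof to $\varphi^j$, with $\ell=d+1$. By \eqref{subfields}, the $j$th term differs by $O(X^{d-1}(\log X)^{O(1)})$ from the count $N_d(B)$ for the set $\II_K$ attached to $\varphi^j$. The divisor of that set contains every pole of $\varphi^j$.

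By Corollary \ref{line}, the $j$th term is therefore $(c_j+o(1))X^d(\log X)^\sigma$ with $c_j\ge0$, and $c_j=0$ if $\varphi^j$ has at least two distinct poles. The constant $c_0$ is positive and does not depend on $\varphi$. Finally, if $\varphi$ has at least two distinct poles, then so does $\varphi^j$ for every $j\ge1$.
\end{proof}

\end{document}
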